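\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cone}{\mathcal C}
\newcommand{\id}{\mathrm{id}}

\title{Existence and Nonexistence of Smooth Models for Fibered Partially Hyperbolic Systems}
\author{Claude}
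\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an absolutely partially hyperbolic fibered system over a nilmanifold, whatever its fiber and structure group, is leaf conjugate to a $C^\infty$ bundle map over a hyperbolic automorphism. We then show that this statement is false for pointwise partial hyperbolicity. The counterexample fibers over the two-torus and is $C^\infty$, volume preserving and center bunched. It is not leaf conjugate to any system with a $C^1$ center foliation.
\end{abstract}

\section{Introduction}

This paper decides whether the hypothesis on the fiber can be removed from Doucette's theorem on smooth models \cite{Doucette}. The answer depends on which of the two usual definitions of partial hyperbolicity is used. An example shows where the difficulty lies.

Regard $S^3$ as the group of unit quaternions. For $N\ge1$, let $\Sigma_N$ be the diffeomorphism of $S^3\times S^3$ obtained by composing the two shears
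$$
(y_1,y_2)\mapsto(y_1,\,y_1^Ny_2),\qquad (y_1,y_2)\mapsto(y_2^Ny_1,\,y_2).
$$
It acts on $H^3$ with determinant $1$ and trace $N^2+2$, so it has an eigenvalue $\mu_N>N^2$. Let $A\in\SL_2(\Z)$ have eigenvalues $\lambda>1>\lambda^{-1}$. The product $A\times\Sigma_N$ preserves the fibration $\T^2\times S^3\times S^3\to\T^2$. When $\lambda$ is large compared with $N$, the base dominates the fibers and the product is partially hyperbolic. When $\mu_N\ge\lambda^3$, domination fails, because $\Sigma_N^n$ must stretch some vector by at least a constant times $\mu_N^{n/3}$. Since this obstruction is homological, one might expect it to hold throughout the homotopy class. We will see that it does not.

We now fix the terminology. Write $m(\cdot)$ for the conorm of a linear map. A $C^1$ diffeomorphism $f$ of a closed connected manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero subbundles and a Riemannian metric such that, at every point,
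$$
\|Df|_{E^s}\|<\min\{1,m(Df|_{E^c})\},\qquad \max\{1,\|Df|_{E^c}\|\}<m(Df|_{E^u}).
$$
This is the pointwise definition, which is the one used in \cite{Doucette}. We call $f$ \emph{absolutely} partially hyperbolic if, for some metric and some constants $\nu_s<1<\nu_u$,
\begin{equation}\label{eq:absolute}
\|Df|_{E^s}\|<\nu_s<m(Df|_{E^c})\le\|Df|_{E^c}\|<\nu_u<m(Df|_{E^u})
\end{equation}
everywhere. Put $\kappa=\max\{\|Df|_{E^c}\|,m(Df|_{E^c})^{-1}\}$. We call $f$ \emph{$r$-bunched} if, for some metric, $\|Df|_{E^s}\|<\kappa^{-r}$ and $\kappa^r<m(Df|_{E^u})$ at every point. For $r\geq2$ this implies the center bunching condition of \cite{BW}.

A \emph{bundle with $C^1$ fibers} is a continuous bundle $\pi:M\to B$ with closed connected fiber $F$ and structure group $\Diff^1(F)$. A partially hyperbolic $f$ is \emph{fibered} if it permutes the fibers of such a bundle, the fibers are tangent to $E^c$, and in local trivializations they are given by $C^1$ embeddings $F\to M$ that depend continuously on the base point. A \emph{leaf conjugacy} between two fibered systems is a homeomorphism that sends fibers to fibers and conjugates the quotient maps.

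If $B$ is homeomorphic to a nilmanifold, the quotient map is conjugate to a hyperbolic nilmanifold automorphism $A$. This follows from work of Bohnet--Bonatti \cite{BB} and Sumi \cite{Sumi}; see \cite[Section 5]{Doucette}. We absorb the conjugacy into $\pi$, so that $\pi\circ f=A\circ\pi$, and we say that $f$ is a system \emph{over $A$}. A \emph{smooth model} for $f$ consists of a $C^\infty$ bundle $\hat\pi:\widehat M\to B$, a $C^\infty$ partially hyperbolic diffeomorphism $g$ of $\widehat M$ that covers $A$ and has center bundle $\ker D\hat\pi$, and a homeomorphism $h:M\to\widehat M$ with $\hat\pi\circ h=\pi$.

Among the moduli of the eigenvalues of $A$ on the Lie algebra, let $\lambda_s(A)$ be the largest below $1$ and $\lambda_u(A)$ the smallest above $1$. For an automorphism $\varphi$ of a bundle with $C^1$ fibers and vertical tangent bundle $\mathcal V$, set
$$
\rho_+(\varphi)=\lim_{n\to\infty}\big(\sup\|D\varphi^n|_{\mathcal V}\|\big)^{1/n},\qquad \rho_-(\varphi)=\rho_+(\varphi^{-1})^{-1}.
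$$

Our two main results follow. The first places no restriction on the fiber or on the structure group.

\begin{thmx}\label{thm:exist}
Let $f:M\to M$ be a fibered partially hyperbolic system over a hyperbolic nilmanifold automorphism $A:B\to B$. If $f$ is absolutely partially hyperbolic, then it has a smooth model in which $h$ is an isomorphism of bundles with $C^1$ fibers and $g$ is isotopic to $hfh^{-1}$ through bundle automorphisms covering $A$.

In general, the following are equivalent:
\begin{enumerate}
\item $f$ has a smooth model;
\item $f$ is leaf conjugate to an absolutely partially hyperbolic fibered system;
\item some bundle with $C^1$ fibers, topologically isomorphic to $M$ over $B$, has an automorphism $\varphi$ covering $A$ with
\begin{equation}\label{eq:window}
\lambda_s(A)<\rho_-(\varphi)\le\rho_+(\varphi)<\lambda_u(A).
\end{equation}
\end{enumerate}
\end{thmx}

The second shows that these equivalent conditions can fail, even when $E^s$ and $E^u$ are one-dimensional.

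\begin{thmx}\label{thm:counter}
For every $r\ge1$ there is a $C^\infty$, volume preserving, $r$-bunched fibered partially hyperbolic system $f:M\to M$ over a hyperbolic automorphism of $\T^2$ that has no smooth model. Its fiber is $(S^3)^{16}\times S^{51}$.

Moreover, on a smooth manifold homeomorphic to $M$, no fibered partially hyperbolic system over a nilmanifold is absolutely partially hyperbolic, and none has a $C^1$ center foliation.
\end{thmx}

\begin{remark}
The last assertion shows that $f$ cannot be given a smooth fibration by changing the smooth structure, changing the homotopy class, or allowing a nonlinear Anosov diffeomorphism on the base.
\end{remark}

With a slightly larger base, a much smaller fiber suffices.

\begin{propx}\label{prop:small}
There is a $C^\infty$ volume preserving fibered partially hyperbolic system over $\T^4$, with fiber $S^3\times S^3\times S^2$, that is not leaf conjugate to any fibered system with a $C^1$ center foliation. In particular, it has no smooth model.
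\end{propx}

The dynamical ingredient of both counterexamples is already visible in our opening example, and it may be of use elsewhere.

\begin{thmx}\label{thm:homotopy}
There is a hyperbolic $A\in\SL_2(\Z)$ such that, for every $N\ge1$, the map $A\times\Sigma_N$ is homotopic to a $C^\infty$ volume preserving fibered partially hyperbolic system over $A$. If $\mu_N\ge\lambda_u(A)^3$, then no fibered system over a nilmanifold in this homotopy class is absolutely partially hyperbolic, and none has a $C^1$ center foliation.
\end{thmx}

Doucette \cite[Theorem A]{Doucette} constructed smooth models under the assumption that the structure group contains a homotopy equivalent group of isometries of the fiber, and also treated trivial bundles. Those models come from lifts of $A$ that are isometric on fibers, which is the case $\rho_\pm=1$ of \eqref{eq:window}. The problem of going beyond these two situations is raised in \cite[Remark 5.3]{Doucette}.

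DeWitt, Doucette and Wang \cite{DDW} allow an arbitrary fiber. They assume absolute partial hyperbolicity and, in addition, that the eigenvalues of $A$ dominate the norms of $Df^{\pm1}|_{E^c}$. They conclude that $f$ deforms to a smooth model after a possible change of smooth structure. Theorem \ref{thm:exist} removes their domination hypothesis. The new step there is Lemma \ref{lem:slow}; the smoothing that follows it is in the spirit of \cite{Doucette,DDW}. Theorem \ref{thm:homotopy} shows that the hypothesis cannot be removed under the pointwise definition, even on a trivial bundle. Theorem \ref{thm:counter} shows that weakening the conclusion to leaf conjugacy does not help.

The two definitions were already known to differ with respect to dynamical coherence on $\T^3$ \cite{BBI,HHU}. All the examples in this paper have a center foliation with compact leaves.

\begin{remark}
We do not determine the least dimension of a fiber for which a smooth model can fail to exist. By \cite[Corollary C]{Doucette} and Proposition \ref{prop:small}, it is at least $2$ and at most $8$.
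\end{remark}

Section \ref{sec:prelim} collects two standard tools. Section \ref{sec:rates} compares the rates of $f$ with those of $A$, which leads to the proof of Theorem \ref{thm:exist} in Section \ref{sec:proofA} and to a homological obstruction. The counterexamples then take two steps.
\begin{itemize}
\item In Section \ref{sec:shear} we build systems on a trivial bundle that violate the obstruction. We insert shears between hyperbolic maps, as in the transversality method of \cite{BGHP}. In that method the hyperbolic map is chosen after the inserted one. Here a single hyperbolic map must work for shears of every degree. We achieve this by confining each shear to a moving region and speeding up the base only in that region.
\item In Section \ref{sec:proofB} we pass to a sphere bundle whose Pontryagin classes force every competing homeomorphism to violate the obstruction too. Lifting dynamics to bundles with invariant characteristic classes is an idea used in \cite{GORH}.
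\end{itemize}
Section \ref{sec:rest} proves Proposition \ref{prop:small} and Theorem \ref{thm:homotopy}.

\section{Preliminaries about Bundles}\label{sec:prelim}

We allow continuous Riemannian metrics, since strict inequalities survive smoothing. To verify either form of partial hyperbolicity, it suffices to verify it for an iterate and then pass to an adapted metric \cite{Gourmelon}. Cohomology has real coefficients unless we say otherwise. The letter $C$ denotes constants that do not depend on the number of iterations.

\begin{lemma}\label{lem:complement}
Let $G$ be an automorphism of a continuous vector bundle $\mathcal E$, covering a homeomorphism of a compact space, and let $\mathcal V$ be an invariant subbundle. If $\sup\|G^n|_{\mathcal V}\|<\inf m(G^n|_{\mathcal E/\mathcal V})$ for some $n\geq1$, then $\mathcal V$ has a continuous invariant complement.
\end{lemma}

\begin{proof}
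The continuous complements form an affine space over the Banach space of continuous sections of $\Hom(\mathcal E/\mathcal V,\mathcal V)$. The map $G$ acts affinely on this space, and $G^n$ is a contraction. Its unique fixed point is fixed by $G$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $B$ be a closed smooth manifold.
\begin{enumerate}
\item Every bundle with $C^1$ fibers over $B$ is isomorphic, as such a bundle, to a $C^\infty$ bundle $\hat\pi:\widehat M\to B$.
\item Let $\varphi$ be an automorphism of $\widehat M$ as a bundle with $C^1$ fibers, covering a $C^\infty$ diffeomorphism $A$. Then there are $C^\infty$ automorphisms covering $A$, isotopic to $\varphi$ through automorphisms covering $A$, that converge uniformly to $\varphi$ together with their fiberwise derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $\Diff^\infty(F)\hookrightarrow\Diff^1(F)$ is a homotopy equivalence, so the structure group reduces to $\Diff^\infty(F)$. By \cite{MW}, a continuous principal bundle over a closed manifold, whose group is a Lie group modeled on a locally convex space, is isomorphic to a smooth one. This gives the first statement, as observed in \cite[Remark 5.3]{Doucette}. See also \cite[Section 3]{DDW}.

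For the second, embed $\widehat M$ smoothly in $B\times\R^n$ over $B$. Let $R$ be the fiberwise nearest point projection onto $\widehat M$, which is smooth near $\widehat M$. Write $\varphi=(A\hat\pi,\psi)$. Convolution in bundle charts and a partition of unity give a smooth $\psi':\widehat M\to\R^n$ that is uniformly close to $\psi$, with fiberwise derivative uniformly close to that of $\psi$. For $0\le t\le1$, the map
$$
\varphi_t=R\big(A\hat\pi,\,(1-t)\psi+t\psi'\big)
$$
covers $A$ and is $C^1$-close to $\varphi$ on each fiber. It is therefore a diffeomorphism on each fiber. The map $\varphi_1$ is a smooth bijection with invertible derivative, as required.
\end{proof}

\section{Comparing the rates of the base and the fibers}\label{sec:rates}

In this section $f:M\to M$ is a fibered partially hyperbolic system over a hyperbolic automorphism $A$ of $B=G/\Gamma$, and $\lambda_u=\lambda_u(A)$. We give $B$ a metric induced by a right-invariant metric on $G$. Although $\pi$ is only continuous, it prevents $f$ from expanding all of $E^u$ faster than $A$ does.

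\begin{lemma}\label{lem:slow}
There is a constant $C$ such that $\inf_{p\in M}m(Df^n|_{E^u(p)})\le C\lambda_u^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $d^u$ be the distance along unstable leaves of $f$, and let $W^u_\delta(p)$ be the closed $d^u$-ball of radius $\delta$. For small $\delta$, the map $\pi$ is injective on every $W^u_\delta(p)$. Otherwise, secants joining nearby points of a common unstable disc and a common fiber would accumulate on a unit vector in $E^u\cap E^c$.

Backward orbits of points in $W^u_\delta(p)$ remain within $\delta$ of the backward orbit of $p$. Since $\pi$ is uniformly continuous, for small $\delta$ it maps $W^u_\delta(p)$ into the local unstable disc of $A$ at $\pi(p)$. By invariance of domain, $\dim E^u$ is at most the unstable dimension of $A$. The same holds for the stable dimensions. As $\dim E^s+\dim E^u=\dim B$, both inequalities are equalities. Hence $\pi$ maps the interior of $W^u_\delta(p)$ homeomorphically onto an open subset of the unstable leaf of $\pi(p)$.

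By compactness there is $\varepsilon>0$ such that $d(\pi(p),\pi(p'))\ge\varepsilon$ whenever $p'\in\partial W^u_\delta(p)$. Thus a path that starts at $p$ and lies in its unstable leaf cannot leave $W^u_\delta(p)$ if its projection has length less than $\varepsilon$. Subdividing, we see that a path in an unstable leaf whose projection has length $l$ has endpoints at $d^u$-distance at most $\delta(1+l/\varepsilon)$.

Choose a small nonzero real vector $v$ in the Lie algebra that is the real or imaginary part of an eigenvector whose eigenvalue has modulus $\lambda_u$. Fix $p\in M$. The path $c(t)=\exp(tv)\pi(p)$, $0\le t\le1$, lies in an unstable leaf of $A$, and $A^n\circ c$ has length at most $C\lambda_u^n$. Lift $c$ to a path in $W^u_\delta(p)$ from $p$ to a point $p'\ne p$. The image of this lift under $f^n$ projects to $A^n\circ c$. Therefore
$$
d^u(p,p')\,\inf_M m(Df^n|_{E^u})\le d^u(f^np,f^np')\le\delta(1+C\lambda_u^n/\varepsilon).\qedhere
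$$
\end{proof}

\begin{corollary}\label{cor:absolute}
If $f$ is absolutely partially hyperbolic, then $\lambda_s(A)<\rho_-(f)\le\rho_+(f)<\lambda_u(A)$.
\end{corollary}

\begin{proof}
By \eqref{eq:absolute} and Lemma \ref{lem:slow}, $\nu_u^n\le C\lambda_u^n$ for all $n$. Hence $\rho_+(f)<\nu_u\le\lambda_u$. Apply the same argument to $f^{-1}$.
\end{proof}

Let $\mathcal H^k$ be the quotient of $H^k(M)$ by the kernel of restriction to a fiber. This kernel does not depend on the fiber, so every homeomorphism that permutes the fibers acts on $\mathcal H^k$.

\begin{prop}\label{prop:obstruction}
Suppose that $f$ is absolutely partially hyperbolic or has a $C^1$ center foliation. Then, for $k\ge1$, every eigenvalue of $f^*$ on $\mathcal H^k$ has modulus less than $\lambda_u^k$.
\end{prop}

\begin{proof}
We claim that there are $\theta<1$ and $C$ such that, for every $n$, some fiber $F_n$ satisfies
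\begin{equation}\label{eq:slowfiber}
\sup_{F_n}\|Df^n|_{E^c}\|\le C(\theta\lambda_u)^n.
\end{equation}
In the absolute case this holds on every fiber, by Corollary \ref{cor:absolute}.

If the center foliation is $C^1$, the leaf space has a $C^1$ structure for which $\pi$ is a $C^1$ submersion and the quotient map is a $C^1$ diffeomorphism. The map $D\pi$ sends $E^s(p)\oplus E^u(p)$ isomorphically onto the tangent space at $\pi(p)$, with uniformly bounded distortion. The image of $E^u(p)$ is the set of vectors with bounded backward orbit, so it depends only on $\pi(p)$. Consequently, the values of $m(Df^n|_{E^u})$ at two points of one fiber differ by a bounded factor. By Lemma \ref{lem:slow}, they are at most $C\lambda_u^n$ on some entire fiber. Partial hyperbolicity gives $\theta<1$ with $\|Df^n|_{E^c}\|\le\theta^nm(Df^n|_{E^u})$ at every point, and the claim follows.

Now let $\omega$ be a smooth closed complex $k$-form that represents an eigenvector in $\mathcal H^k\otimes\C$ with eigenvalue $\mu$. Using finitely many local trivializations, we find in each fiber a $C^1$ cycle $z$ with $k$-volume at most $C$ and $|\int_z\omega|\ge1/C$. Take such a cycle in $F_n$. By \eqref{eq:slowfiber},
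$$
|\mu|^n\Big|\int_z\omega\Big|=\Big|\int_{f^nz}\omega\Big|\le C(\theta\lambda_u)^{kn}.
$$
Letting $n\to\infty$ gives $|\mu|\le(\theta\lambda_u)^k$.
\end{proof}

\begin{corollary}\label{cor:torus}
Suppose in addition that $\pi_1(M)\cong\Z^2$ and that $H^3(M)$ injects into the cohomology of the universal cover. Then $f^*$ is hyperbolic on $H^1(M)$. If $\mu$ is its spectral radius there, its spectral radius on $H^3(M)$ is less than $\mu^3$.
\end{corollary}

\begin{proof}
The fibers are connected, so $\pi_1(M)\to\pi_1(B)$ is onto. Since $B$ is a nilmanifold of dimension at least $2$, it follows that $B=\T^2$ and that this map is an isomorphism. Hence $\mu=\lambda_u$. The universal cover of $M$ is a bundle over $\R^2$, so it is homotopy equivalent to a fiber, and $\mathcal H^3=H^3(M)$. Now apply Proposition \ref{prop:obstruction}.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:proofA}

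Suppose that $\varphi$ is a bundle automorphism covering $A$ and satisfying \eqref{eq:window}. By Lemma \ref{lem:smoothing}, we may transport $\varphi$ to a smooth bundle $\hat\pi:\widehat M\to B$ and approximate it by an isotopic smooth automorphism $g$ covering $A$. By submultiplicativity, $\rho_+$ is the infimum of the sequence that defines it. It is therefore upper semicontinuous, and a close enough approximation $g$ also satisfies \eqref{eq:window}.

Let $\mathcal V=\ker D\hat\pi$, and let $E^s_A,E^u_A$ be the stable and unstable bundles of $A$. Since $\rho_+(g)<\lambda_u(A)$, Lemma \ref{lem:complement} gives an invariant complement $E^u$ to $\mathcal V$ in $(D\hat\pi)^{-1}E^u_A$. Applied to $g^{-1}$, it gives an invariant complement $E^s$ to $\mathcal V$ in $(D\hat\pi)^{-1}E^s_A$. On these two bundles, $D\hat\pi$ conjugates $Dg$ to $DA$ with bounded distortion. Choose
$$
\lambda_s(A)<\nu_s<\min\{1,\rho_-(g)\},\qquad\max\{1,\rho_+(g)\}<\nu_u<\lambda_u(A).
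$$
For large $n$, the map $g^n$ satisfies \eqref{eq:absolute} with constants $\nu_s^n,\nu_u^n$ and with $E^c=\mathcal V$. Thus $g$ is absolutely partially hyperbolic. This proves that (3) implies both (1) and (2).

Corollary \ref{cor:absolute} shows that (2) implies (3). If $f$ is itself absolutely partially hyperbolic, it allows us to take $\varphi=f$ above, which proves the first assertion of the theorem.

Finally, let $g$ be a smooth model. Then $D\hat\pi$ identifies its unstable bundle with $E^u_A$, so $m(Dg^n|_{E^u})\le C\lambda_u(A)^n$ at every point. Pointwise domination gives $\rho_+(g)<\lambda_u(A)$, and symmetrically $\rho_-(g)>\lambda_s(A)$. Hence (1) implies (3). \qed

\section{Shearing the fibers over a fixed automorphism}\label{sec:shear}

Let $Y=(S^3)^\ell$ with $\ell\ge2$. A \emph{shear of degree $N\ge1$} is a diffeomorphism of $Y$ that replaces one coordinate $y_j$ by $y_i^Ny_j$, where $i\ne j$, and fixes the others. We say that a fibered system on $\T^d\times Y$ over $\T^d$ has \emph{graphs as fibers} if there is a continuous map $b\mapsto\sigma_b$ from $\R^d$ to $C^1(Y,\R^d)$ such that the fiber over the class of $b$ is the image of $y\mapsto(\sigma_b(y),y)$. The goal of this section is the following result.

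\begin{prop}\label{prop:flexible}
Given $\ell\geq2$ and $k,r\geq1$, there are a hyperbolic $A\in\SL_2(\Z)$ with positive eigenvalues and a constant $C$ with the following property. If $\Sigma$ is a composition of $k$ shears of arbitrary degrees $N_1,\dots,N_k$, then $A\times\Sigma$ is homotopic to a $C^\infty$, volume preserving, $r$-bunched fibered system $f_0$ over $A$ with graphs as fibers. In a metric that exhibits the bunching, $\kappa\le C\sqrt{N_1\cdots N_k}$.
\end{prop}

Fix a hyperbolic $A_0\in\SL_2(\Z)$ with eigenvalues $\lambda_0>1>\lambda_0^{-1}$. Normalize its eigenvectors $e^u,e^s$ to have first coordinate $1$, and declare them orthonormal. We write tangent vectors to $X=\T^2\times Y$ as $v=v^ue^u+v^se^s+v^c$ with $v^c\in TY$, and we put
$$
\cone^u(\alpha)=\{|v^s|^2+|v^c|^2\le\alpha^2|v^u|^2\},\qquad
\cone^s(\alpha)=\{|v^u|^2+|v^c|^2\le\alpha^2|v^s|^2\}.
$$
A diffeomorphism $f$ satisfies the \emph{cone condition} if
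\begin{itemize}
\item $Df$ maps $\cone^u(2)$ into $\cone^u(1/2)$ and at least doubles $|v^u|$ on $\cone^u(2)$;
\item $Df^{-1}$ maps $\cone^s(2)$ into $\cone^s(1/2)$ and at least doubles $|v^s|$ on $\cone^s(2)$.
\end{itemize}
This condition is preserved under composition.

\subsection{From cones to an invariant fibration}

\begin{lemma}\label{lem:cones}
Let $A$ be a positive power of $A_0$. Let $f$ be a $C^\infty$ diffeomorphism of $X$ that satisfies the cone condition and whose first component is homotopic to $(x,y)\mapsto Ax$. Then $f$ is a fibered partially hyperbolic system over $A$ with graphs as fibers. The bundles $E^u\subset\cone^u(1/2)$ and $E^s\subset\cone^s(1/2)$ are line fields, and $E^c$ meets $\cone^u(2)\cup\cone^s(2)$ only in $0$.
\end{lemma}

\begin{proof}
The cone criterion \cite[Section 2]{CP} says that a strictly invariant cone field around a line field yields a dominated splitting into a line field inside the cones and a hyperplane field that meets them only in $0$. Applying it to $f$ and $f^{-1}$ gives dominated splittings $E^{cs}\oplus E^u$ and $E^s\oplus E^{cu}$, with $E^u$ uniformly expanded and $E^s$ uniformly contracted.

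Forward iterates of a vector outside $E^{cs}$ eventually lie in $\cone^u(1/2)$. This cone meets $\cone^s(1/2)$ only in $0$, so $E^s\subset E^{cs}$. Likewise $E^u\subset E^{cu}$. Thus $f$ is partially hyperbolic with $E^c=E^{cs}\cap E^{cu}$.

We obtain the fibration from Franks' semiconjugacy \cite{Franks}. Lift $f$ to $\tilde f:\R^2\times Y\to\R^2\times Y$. Write $x=x^ue^u+x^se^s$ and $\lambda=\lambda_u(A)$, and define
$$
P_n=\lambda^{-n}(x^u\circ\tilde f^n)\,e^u+\lambda^{-n}(x^s\circ\tilde f^{-n})\,e^s.
$$
The first components of $\tilde f^{\pm1}(x,y)$ are at bounded distance from $A^{\pm1}x$. Hence the $P_n$ converge uniformly to a map $P$. All these maps commute with integer translations and are at bounded distance from $x$, and $P\circ\tilde f=A\circ P$.

Call a vector horizontal if $v^c=0$. Every horizontal vector lies in $\cone^u(2)\cup\cone^s(2)$, so $DP_n$ is injective on horizontal vectors. Thus $P_n(\cdot,y)$ is a proper local diffeomorphism of $\R^2$, hence a diffeomorphism. Each level set $P_n^{-1}(b)$ is therefore the graph of a smooth map $\sigma_{n,b}:Y\to\R^2$. Its tangent spaces are
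$$
\ker DP_n=D\tilde f^{-n}\{v^u=0\}\cap D\tilde f^{n}\{v^s=0\}.
$$
By domination these converge uniformly to $E^{cs}\cap E^{cu}=E^c$, which is transverse to the horizontal planes.

The map $P(\cdot,y)$ is injective as well. Indeed, a segment joining two distinct points of $\R^2\times\{y\}$ is tangent to one of the two cones, say $\cone^u(2)$. The coordinate $x^u$ is monotone along its image under $\tilde f^n$, with total change tending to infinity. If the endpoints had the same image under $P$, this change would stay bounded. For $\cone^s(2)$, iterate backward.

So $(x,y)\mapsto(P(x,y),y)$ is a proper continuous injection of $\R^2\times Y$ into itself. By invariance of domain it is a homeomorphism. Write its inverse as $(b,y)\mapsto(\sigma_b(y),y)$. Then $\sigma_{n,b}\to\sigma_b$ uniformly, and the derivatives converge uniformly to the linear maps whose graphs are the spaces $E^c(\sigma_b(y),y)$. Hence $\sigma_b$ is $C^1$, its graph is tangent to $E^c$, and it depends continuously on $b$ in the $C^1$ topology. The map $P$ descends to the required projection $X\to\T^2$.
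\end{proof}

\subsection{A moving shear}

Fix a shear of degree $N$ with indices $i\ne j$. We first replace it by a map that is the identity outside a region moving with the base point. What matters is that the derivative with respect to the base point is bounded independently of $N$.

On $O=\{(z_1,z_2)\in S^3\subset\C^2:z_1\ne0\}$, use the coordinates
$$
t=\tfrac1{2\pi}\arg z_1\in\R/\Z,\qquad z=z_2/z_1\in\C.
$$
Left multiplication by $e^{2\pi\sqrt{-1}\,s}$ adds $s$ to $t$ and fixes $z$. Put $\Delta=[0,\frac12]\times\{|z|\le1\}$. Choose a smooth map $\gamma:S^3\to S^3$ of degree one that equals $1$ outside a compact subset of the interior of $\Delta$.

The unit disc contains $N$ disjoint discs of radius $1/(4\sqrt N)$, with centers $c_1,\dots,c_N$. Over the $l$th disc set $\gamma_N(t,z)=\gamma(t,4\sqrt N(z-c_l))$, and set $\gamma_N=1$ elsewhere. Then $\gamma_N$ has degree $N$, and
\begin{equation}\label{eq:gamma}
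|\partial_t\gamma_N|=O(1),\qquad\|D\gamma_N\|=O(\sqrt N).
\end{equation}

Let $x_1\in\R/\Z$ be the first coordinate of $x\in\T^2$. For $p=(x,y)$ with $y_i\in O$, put
$$
\zeta(p)=(t(y_i)+x_1,\ z(y_i)),\qquad Z=\zeta^{-1}(\Delta).
$$
The set $Z$ is compact. Define $S:X\to X$ by replacing $y_j$ with $\gamma_N(\zeta(p))\,y_j$ on $Z$, and let $S$ be the identity elsewhere. This is a volume preserving $C^\infty$ diffeomorphism, and $\zeta\circ S=\zeta$. The loop $s\mapsto e^{2\pi\sqrt{-1}\,s}$ is contractible in $S^3$, and $\gamma_N$ is homotopic to the $N$th power map. Hence $S$ is homotopic to the product of $\id_{\T^2}$ with the given shear.

By \eqref{eq:gamma}, there is $K\ge1$, independent of $N$, such that for $w\in T_pX$,
\begin{equation}\label{eq:S}
|(DS^{\pm1}w)^c|\le K(|w^u|+|w^s|)+L(p)|w^c|,\qquad
L(p)=\begin{cases}K\sqrt N,&p\in Z,\\1,&p\notin Z.\end{cases}
\end{equation}
The components $w^u$ and $w^s$ are unchanged by $DS^{\pm1}$.

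\subsection{Speeding up the base}

Choose a smooth $\beta:\R/\Z\to\R$ with $\beta'\ge-1$ everywhere and $\beta'=-1$ on $[0,\frac12]$. Choose a compactly supported smooth $\chi:\C\to[0,1]$ that equals $1$ on the unit disc. In the following formulas, $\beta$, $\beta'$ and $\chi$ are evaluated at the coordinates of $\zeta(p)$, and their products are extended by zero. Set
$$
\tau=\big(1-(K\sqrt N)^{-r}\big)\beta\chi,\qquad J=1+\big(1-(K\sqrt N)^{-r}\big)\beta'\chi,
$$
and define
$$
Q^u(x,y)=(x+\tau(x,y)e^u,\,y),\qquad Q^s(x,y)=(x+\tau(x,y)e^s,\,y).
$$
Because $dx_1(e^u)=dx_1(e^s)=1$, their derivatives in the components $(u,s,c)$ are
\begin{equation}\label{eq:Q}
\begin{aligned}
DQ^u(w)&=\big(Jw^u+(J-1)w^s+\eta(w^c),\ w^s,\ w^c\big),\\
DQ^s(w)&=\big(w^u,\ (J-1)w^u+Jw^s+\eta(w^c),\ w^c\big),
\end{aligned}
\end{equation}
where $\eta$ is the derivative of $\tau$ along $Y$. The function $J$ is positive, and it equals $(K\sqrt N)^{-r}$ on $Z$. Both $J$ and $\eta$ have upper bounds that depend only on $\beta$ and $\chi$. We may therefore take $K$ large enough from the outset, independently of $N$, that
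\begin{equation}\label{eq:J}
0<J\le K,\qquad\|\eta\|\le K,\qquad J(p)L(p)^r\le K.
\end{equation}

The map $Q^u$ preserves each line parallel to $e^u$. It acts on that line with positive derivative and bounded displacement, so it is a diffeomorphism. The same is true of $Q^s$. Both are homotopic to the identity and have Jacobian $J$.

Fix $n$ so that $\Lambda=\lambda_0^n\ge10\cdot2^rK^2$. \emph{This choice does not depend on $N$.} Put $T=A_0^n\times\id_Y$ and
$$
\Psi=T\circ Q^s\circ S\circ(Q^u)^{-1}\circ T.
$$
Since $J\circ S=J$, the Jacobians of $Q^s$ and $(Q^u)^{-1}$ cancel, and $\Psi$ preserves volume. It is homotopic to the product of $A_0^{2n}$ with the given shear.

\begin{lemma}\label{lem:block}
Let $v$ be a nonzero tangent vector and $v'=D\Psi(v)$. Let $p$ be the image of the base point of $v$ under $(Q^u)^{-1}\circ T$.
\begin{enumerate}
\item If $v\in\cone^u(2)$, then $v'\in\cone^u(1/2)$ and $|v'^u|\ge\Lambda^2|v^u|/(2J(p))$.
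\item If $v'\in\cone^s(2)$, then $v\in\cone^s(1/2)$ and $|v^s|\ge\Lambda^2|v'^s|/(2J(p))$.
\item If neither $v$ nor $v'$ lies in $\cone^u(2)\cup\cone^s(2)$, then $(2L(p))^{-1}\le|v'^c|/|v^c|\le2L(p)$.
\end{enumerate}
In particular, $\Psi$ satisfies the cone condition.
\end{lemma}

\begin{proof}
Put $w=(DQ^u)^{-1}DT(v)\in T_pX$, and abbreviate $J=J(p)$, $L=L(p)$. The formulas above give
\begin{equation}\label{eq:middle}
w^s=v^s/\Lambda,\qquad w^c=v^c,\qquad v'^u=\Lambda w^u,\qquad v'^c=(DSw)^c.
\end{equation}

For (1), normalize so that $\Lambda|v^u|=1$. Then $|w^s|$ and $|w^c|$ are at most $2/\Lambda\le1/(4K)$. By \eqref{eq:Q} and \eqref{eq:J},
$$
1=|Jw^u+(J-1)w^s+\eta(w^c)|\le J|w^u|+\tfrac12.
$$
Hence $|w^u|\ge1/(2J)$, which is the asserted expansion. It also follows that $|w^s|$ and $|w^c|$ are at most $J|w^u|/(2K)$. Since $J\le JL\le K$, we obtain
$$
|w^s|\le\tfrac12|w^u|,\qquad L|w^c|\le\tfrac12|w^u|.
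$$
The degree $N$ has now disappeared from the estimates. By \eqref{eq:S}, $|(DSw)^c|\le2K|w^u|$. The map $DQ^s$ changes only the $s$-component, whose new size is at most $K(1+\frac12+2K)|w^u|\le4K^2|w^u|$. So $DQ^sDS(w)\in\cone^u(5K^2)$, and $DT$ maps this cone into $\cone^u(1/2)$.

The inverse $\Psi^{-1}=T^{-1}\circ Q^u\circ S^{-1}\circ(Q^s)^{-1}\circ T^{-1}$ has the same form as $\Psi$, with $u$ and $s$ exchanged and with $S(p)$ in place of $p$. The functions $J$ and $L$ are $S$-invariant, so the same argument proves (2).

For (3), adding the inequalities that express $v\notin\cone^u(2)$ and $v\notin\cone^s(2)$ gives $3(|v^u|^2+|v^s|^2)<2|v^c|^2$. The same holds for $v'$. By \eqref{eq:S} and \eqref{eq:middle},
$$
|v'^c|\le\frac K\Lambda\big(|v'^u|+|v^s|\big)+L|v^c|\le\frac1{10}\big(|v'^c|+|v^c|\big)+L|v^c|.
$$
Thus $|v'^c|\le2L|v^c|$. The reverse inequality follows by symmetry.
\end{proof}

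\begin{proof}[Proof of Proposition \ref{prop:flexible}]
Take $A=A_0^{2nk}$. Let $f_0$ be the composition of the $k$ maps $\Psi$ associated with the $k$ shears. It preserves volume, is homotopic to $A\times\Sigma$, and satisfies the cone condition. So Lemma \ref{lem:cones} applies.

Make $E^s,E^c,E^u$ orthogonal, with norms $|v^s|,|v^c|,|v^u|$ respectively. If $v\in E^c$ is nonzero, none of its intermediate images under the $k$ factors lies in $\cone^u(2)\cup\cone^s(2)$. Otherwise $Df_0(v)$ would lie in $\cone^u(2)$, or $v$ would lie in $\cone^s(2)$. Lemma \ref{lem:block}(3) therefore applies to each factor. Writing $L_l,J_l$ for the values of $L,J$ met in the $l$th factor, we get
$$
\kappa\le\prod_l2L_l\le(2K)^k\sqrt{N_1\cdots N_k}.
$$
By \eqref{eq:J} and the choice of $\Lambda$, we have $(2L_l)^r\le2^rK/J_l<\Lambda^2/(2J_l)$. Multiplying over $l$ and using parts (1) and (2) of Lemma \ref{lem:block} shows that $f_0$ is $r$-bunched.
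\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:proofB}

The systems of Proposition \ref{prop:flexible} live on trivial bundles, so they have the smooth model $A\times\id$ in another homotopy class. We now remove the freedom to change the homotopy class. We will use Novikov's theorem \cite{Novikov} that homeomorphisms between closed smooth manifolds preserve rational Pontryagin classes.

\begin{lemma}\label{lem:extension}
Let $f_0$ be a $C^\infty$, volume preserving, $r$-bunched fibered system on $X=\T^d\times Y$, with projection $\pi_0$ and with graphs as fibers. Let $V\to X$ be a real vector bundle of rank $n+1\ge2$ that is trivial over $\{0\}\times Y$ and satisfies $f_0^*V\cong V$. Let $q:M\to X$ be its unit sphere bundle. Then $f_0$ lifts to a $C^\infty$, volume preserving, $r$-bunched fibered system $f$ on $M$, with projection $\pi_0\circ q$ and fiber $Y\times S^n$. The rational Pontryagin classes of $M$ are those of $q^*V$.
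\end{lemma}

\begin{proof}
Give $V$ a smooth metric and a compatible connection. The isomorphism $f_0^*V\cong V$ can be chosen smooth and orthogonal. It defines a lift $f$ that is isometric on the spheres, and so preserves volume.

Let $E^s_0\oplus E^c_0\oplus E^u_0$ be the splitting of $f_0$, and let $\mathcal V=\ker Dq$. Lemma \ref{lem:complement} gives invariant complements $E^u$ and $E^s$ to $\mathcal V$ in $(Dq)^{-1}E^u_0$ and $(Dq)^{-1}E^s_0$. Give them the metrics pulled back by $Dq$. On $E^c=(Dq)^{-1}E^c_0$, use the metric $|Dq(v)|^2+\varepsilon^2|v^{\mathcal V}|^2$, where $v^{\mathcal V}$ is the vertical part for the connection. Then $Df|_{E^c}$ is block triangular. Its diagonal blocks are $Df_0|_{E^c_0}$ and an isometry, and the remaining block is $O(\varepsilon)$. Since $\kappa\ge1$, the function $\kappa$ for $f$ converges uniformly to that for $f_0$ as $\varepsilon\to0$. So $f$ is $r$-bunched.

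Parallel transport along the paths $s\mapsto(s\sigma_b(y),y)$, $0\le s\le1$, defines a $C^1$ embedding of $q^{-1}(\{0\}\times Y)\cong Y\times S^n$ onto the fiber of $\pi_0\circ q$ over $b$. It is tangent to $E^c$ and depends continuously on $b\in\R^d$. These embeddings give the required local trivializations.

Finally, $TM\oplus\R\cong q^*(TX\oplus V)$, and $X$ is parallelizable.
\end{proof}

\subsection{The manifold and the diffeomorphism}

Take $A$ from Proposition \ref{prop:flexible} with $\ell=16$, $k=6$ and the given $r$. Let $\lambda^{\pm1}$ be its eigenvalues, with $\lambda>1$. For $j=1,2,3$, the number $t_j=\lambda^j+\lambda^{-j}$ is an integer at least $3$. On the $j$th pair of factors of $Y=(S^3)^{16}$, compose the two opposite shears of degrees $1$ and $t_j-2$. The result acts on $H^3$ of that pair with determinant $1$ and trace $t_j$, so its eigenvalues are $\lambda^{\pm j}$. Leave the last ten factors fixed. Let $f_0:X\to X$ be the system that Proposition \ref{prop:flexible} associates with these six shears, where $X=\T^2\times Y$.

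The ring $H^*(X)$ is the exterior algebra on $H^1(X)$ and $W=H^3(X)=H^3(Y)$. There is a decomposition defined over $\Q$,
$$
W=W_1\oplus W_2\oplus W_3\oplus P_2\oplus P_3,\qquad\dim W_j=2,\quad\dim P_2=3,\quad\dim P_3=7,
$$
in which $f_0^*$ has eigenvalues $\lambda^{\pm j}$ on $W_j$ and is the identity on $P_2\oplus P_3$. Choose eigenvectors $a^\pm\in H^1(X)$ for $\lambda^{\pm1}$ and $w_j^\pm\in W_j$ for $\lambda^{\pm j}$. We take them defined over $\Q(\lambda)$, with the two members of each pair Galois conjugate. Let $o_j$ be the product of a rational basis of $P_j$. Put
$$
\omega_1^\pm=w_1^\pm,\qquad\omega_2^\pm=w_1^\mp w_2^\pm o_2,\qquad\omega_3^\pm=w_2^\mp w_3^\pm o_3,
$$
and
$$
\xi_j=a^+\omega_j^-+a^-\omega_j^+\qquad(j=1,2,3).
$$
Each $\omega_j^\pm$ has eigenvalue $\lambda^{\pm1}$, so $\xi_j$ is $f_0^*$-invariant. It is rational because it is Galois invariant. The degrees of $\xi_1,\xi_2,\xi_3$ are $4$, $16$ and $28$. The only purpose of $o_2$ and $o_3$ is to make these degrees distinct multiples of four.

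We use two standard facts. For a finite complex with torsion-free integral cohomology, the Chern character is injective on $K^0$ and its image spans the even rational cohomology \cite{AH}. Over a complex of dimension at most $2n$, complex vector bundles of rank $n$ correspond bijectively to reduced $K$-theory classes \cite{Husemoller}. Since $\dim X=50$, there is a complex vector bundle $V$ of rank $26$ with
$$
\ch(V)=26+D(\xi_1+\xi_2+\xi_3)
$$
for some integer $D\ge1$. The same facts give $f_0^*V\cong V$. They also show that $V$ is trivial over $\{0\}\times Y$, where the $\xi_j$ vanish.

Lemma \ref{lem:extension} now gives a $C^\infty$, volume preserving, $r$-bunched fibered system $f$ over $A$ on the sphere bundle $q:M\to X$, with fiber $Y\times S^{51}$.

\subsection{Homeomorphisms of $M$}

By the Gysin sequence, $q^*$ is an isomorphism in degrees up to $50$. We use it to regard $H^*(X)$ as a subring of $H^*(M)$.

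\begin{lemma}\label{lem:rigid}
Let $\phi$ be a homeomorphism of $M$ whose action on $H^1(M)$ is hyperbolic. If its spectral radius on $H^1(M)$ is $\mu$, then its spectral radius on $H^3(M)$ is at least $\mu^3$.
\end{lemma}

\begin{proof}
The class $\ch(TM\otimes\C)$ is a polynomial in the rational Pontryagin classes. In positive degrees it equals $\ch(V)+\ch(\overline V)$, that is, $2D(\xi_1+\xi_2+\xi_3)$. By Novikov's theorem, $\phi^*\xi_j=\xi_j$ for each $j$.

View $\xi_2$ as an element of $H^1(X)\otimes\bigwedge^5W$. Its invariance implies that $\phi^*$ preserves the plane spanned by $\omega_2^+$ and $\omega_2^-$. The only decomposable elements of this plane are the multiples of $\omega_2^+$ and of $\omega_2^-$. Hence $\phi^*$ permutes those two lines, and so it permutes the lines $\R a^\pm$. A hyperbolic map cannot exchange them. Thus $a^\pm$ are eigenvectors, with eigenvalues of moduli $\alpha^{\pm1}$, where $\alpha$ is $\mu$ or $\mu^{-1}$.

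It follows from $\phi^*\xi_j=\xi_j$ that $\omega_j^\pm$ is an eigenvector whose eigenvalue has modulus $\alpha^{\pm1}$. These multivectors are decomposable, so $\phi^*$ preserves the corresponding subspaces of $W$:
$$
U_1^\pm=\langle w_1^\pm\rangle,\qquad U_2^\pm=\langle w_1^\mp,w_2^\pm\rangle\oplus P_2,\qquad U_3^\pm=\langle w_2^\mp,w_3^\pm\rangle\oplus P_3.
$$
For an invariant subspace or subquotient $U$, write $\delta(U)=|\det(\phi^*|_U)|$. Then $\delta(U_j^\pm)=\alpha^{\pm1}$.

For $j=2,3$, the space $P_j=U_j^+\cap U_j^-$ is invariant. It is rational and $\phi^*$ preserves the integral lattice, so $\delta(P_j)=1$. The lines $\langle w_2^\pm\rangle=U_2^\pm\cap U_3^\mp$ are invariant too. The decomposition of $U_2^\pm$ now gives
$$
\delta(\langle w_2^\pm\rangle)=\delta(U_2^\pm)/\delta(U_1^\mp)=\alpha^{\pm2}.
$$
Therefore the one-dimensional quotient $U_3^\pm/(\langle w_2^\mp\rangle\oplus P_3)$ has $\delta=\alpha^{\pm3}$. So $\phi^*$ has eigenvalues of moduli $\alpha^3$ and $\alpha^{-3}$ on $W$.
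\end{proof}

We can now finish the proof of Theorem \ref{thm:counter}. We have $\pi_1(M)=\Z^2$. The universal cover of $M$ is homotopy equivalent to $Y\times S^{51}$, and $H^3(M)=W$ injects into its cohomology. Let $g$ be a fibered system over a nilmanifold, defined on a smooth manifold homeomorphic to $M$. Suppose that $g$ is absolutely partially hyperbolic or has a $C^1$ center foliation.

By Corollary \ref{cor:torus}, $g^*$ is hyperbolic on $H^1$, with some spectral radius $\mu$, and its spectral radius on $H^3$ is less than $\mu^3$. Transporting $g$ to a homeomorphism of $M$ contradicts Lemma \ref{lem:rigid}. In particular, $f$ has no smooth model. \qed

\section{Proofs of Proposition \ref{prop:small} and Theorem \ref{thm:homotopy}}\label{sec:rest}

Let $Y=S^3\times S^3$. Take $A$ and $C$ from Proposition \ref{prop:flexible} with $\ell=k=2$ and $r=1$, and put $\lambda=\lambda_u(A)$. For each $N$ we obtain a system $f_0$ homotopic to $A\times\Sigma_N$, with $\kappa\le CN$.

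\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
The system $f_0$ proves the first assertion. Every map in its homotopy class has spectral radius $\lambda$ on $H^1$ and $\mu_N$ on $H^3$. The second assertion follows from Corollary \ref{cor:torus}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Choose $N$ so large that $\mu=\mu_N>N^2$ exceeds both $CN$ and $\lambda^3$. Let $A'\in\SL_2(\Z)$ have eigenvalues $\mu^{\pm1}$. Since $\kappa<\mu$, the product $f_1=f_0\times A'$ is a $1$-bunched, volume preserving fibered system on $X=\T^4\times Y$. It lies over $A\times A'$ and has graphs as fibers.

Choose Galois conjugate pairs of eigenvectors $a^\pm\in H^1(\T^4)$ and $w^\pm\in H^3(Y)$ for the eigenvalues $\mu^{\pm1}$. The class $\xi=a^+w^-+a^-w^+$ is rational and $f_1^*$-invariant, and it vanishes on $Y_0=\{0\}\times Y$. After rescaling, it is integral.

We claim that some oriented rank three bundle $V\to X$, trivial over $Y_0$, has $p_1(V)=D\xi$ with $D\ge1$. The groups $\pi_i(\SO(3))$ are finite for $i\ne3$, and $p_1$ is nonzero on $\pi_4(B\SO(3))=\Z$. So the homotopy fiber of $p_1:B\SO(3)\to K(\Z,4)$ has finite homotopy groups. Represent $\xi$ by a map that is constant on $Y_0$, and lift it relative to $Y_0$ through the Moore--Postnikov tower. Each obstruction lies in $H^*(X,Y_0;\Pi)$ for a finite abelian group $\Pi$. The map $(x,y)\mapsto(|\Pi|x,y)$ acts as zero on this cohomology group and multiplies $\xi$ by $|\Pi|$. Precomposing with it removes the obstruction. Only finitely many stages carry obstructions, so the claim follows.

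The finiteness of the same homotopy groups shows that only finitely many oriented rank three bundles have $p_1=D\xi$. Pullback by $f_1$ permutes them, so $(f_1^n)^*V\cong V$ for some $n\ge1$. By Lemma \ref{lem:extension}, $f_1^n$ lifts to a fibered system $f$ on the sphere bundle $M$, over $\hat A=(A\times A')^n$ and with fiber $F=Y\times S^2$. We have $p_1(M)=D\xi$ and $\lambda_u(\hat A)=\lambda^n$.

The Euler class of $V$ is torsion, so $H^*(M)\to H^*(F)$ is onto. Let $I$ be the ideal generated by $H^1(M)=H^1(\T^4)$. The Leray--Hirsch theorem gives
$$
H^*(M)/I=H^*(F),\qquad I/I^2=H^1(\T^4)\otimes H^*(F).
$$
Suppose that $g$ is a fibered system leaf conjugate to $f$. Transport it to a homeomorphism $\phi$ of $M$ covering $\hat A$. Then $\phi^*a^\pm=\mu^{\pm n}a^\pm$. By Novikov's theorem, $\phi^*$ fixes the element $a^+\otimes w^-+a^-\otimes w^+$ of $I/I^2$. Hence $\phi^*w^+\equiv\mu^nw^+$ modulo $I$.

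Thus $g^*$ has the eigenvalue $\mu^n>\lambda_u(\hat A)^3$ on $\mathcal H^3$. By Proposition \ref{prop:obstruction}, the center foliation of $g$ is not $C^1$.
\end{proof}

\end{document}
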